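\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sub}{\subseteq}
\newcommand{\prof}[1]{\widehat{#1}}
\newcommand{\sg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Which lamplighter groups are profinitely rigid?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Profinite rigidity, wreath products, Picard groups, stably free modules.}

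\begin{document}

\begin{abstract}
We determine which wreath products of two finitely generated abelian groups are profinitely rigid, and we describe the profinite genus of the others. For torsion-free virtually polycyclic base groups we give a criterion for rigidity. Over a nonabelian poly-$\Z$ group, every lamplighter group with nontrivial cyclic lamps has infinite genus.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{genus} of a finitely generated residually finite group $\Gamma$ is the set of isomorphism classes of finitely generated residually finite groups whose profinite completion is isomorphic to $\prof{\Gamma}$. By \cite{DFPR}, it is equivalent to ask that they have the same finite quotients as $\Gamma$. When the genus has a single element, $\Gamma$ is \textbf{profinitely rigid}. Groups known to be rigid include the finitely generated abelian groups, certain Kleinian groups \cite{BMRS}, the solvable Baumslag--Solitar groups \cite{Wy1} and the free metabelian groups \cite{Wy2}. In the other direction, Pickel \cite{Pi} used non-isomorphic modules with the same finite quotients to build metabelian groups of infinite genus.\medskip

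This paper concerns the lamplighter groups $A\wr G=(\bigoplus_G A)\rtimes G$, where the \textbf{lamp group} $A$ is a finitely generated abelian group. (If the \textbf{base group} $G$ is infinite, residual finiteness forces the lamp group to be abelian.) Blachar \cite{Bl} proved that $(\Z/p\Z)^n\wr\Z$ is profinitely rigid for every prime $p$. Nikolov and Wykowski \cite{NW} then proved the same for $\Z^n\wr\Z$. Our main theorem settles the question for all abelian lamp groups and all abelian base groups.

\begin{thm}\label{thm:main}
Let $A\ne0$ and $B$ be finitely generated abelian groups. Then $A\wr B$ is profinitely rigid if and only if one of the following holds:
\begin{enumerate}
\item $A$ is finite;
\item $B\cong\Z^d$ or $B\cong\Z^d\times\Z/p\Z$, where $d\ge0$ and $p\le19$ is prime;
\item $B\cong(\Z/2\Z)^2$, or $B$ is cyclic of order $4$, $6$, $8$, $9$, $10$ or $14$.
\end{enumerate}
If $A$ is infinite, the genus of $A\wr B$ is in bijection with the set of orbits of $\Aut(B)$ on $\Pic(\Z B)$. This set is infinite precisely when $B$ is infinite and its torsion subgroup has composite order.
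\end{thm}

For example, $A\wr\Z^d$ is rigid for all $A$ and $d$, while $\Z\wr(\Z\times\Z/4\Z)$ has infinite genus.

The method also applies to virtually polycyclic base groups. Write
\[
A\cong\bigoplus_q(\Z/q\Z)^{n_q},
\]
where $q$ runs over $0$ and the prime powers greater than $1$. Put $k_0=\Z$, and $k_q=\FF_p$ if $q$ is a power of the prime $p$.

\begin{thm}\label{thm:poly}
Let $A\neq0$ be a finitely generated abelian group, and let $G$ be a torsion-free virtually polycyclic group of Hirsch length $h$.
\begin{enumerate}
\item The group $A\wr G$ is profinitely rigid if and only if $G$ is profinitely rigid and, whenever $n_q>0$, every stably free $k_qG$-module of rank $n_q$ is free.
\item If every nonzero $n_q$ is at least $h+2$, then $A\wr G$ is profinitely rigid if and only if $G$ is.
\item If $G$ is a nonabelian poly-$\Z$ group and $n_q=1$ for some $q$, then $A\wr G$ has infinite genus.
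\end{enumerate}
\end{thm}

Thus, for a nontrivial cyclic group $A$ and a poly-$\Z$ group $G$, the group $A\wr G$ is rigid exactly when $G$ is abelian. Enlarging the lamps can restore rigidity. For instance, the integral Heisenberg group $G$ is rigid: a group in its genus is $2$-generated and nilpotent of class $2$, hence a quotient of $G$, and \cite[Theorem 3]{DFPR} applies. So $(\Z/2\Z)^n\wr G$ has infinite genus for $n=1$ and is rigid for $n\ge5$. For nonabelian $G$, we do not decide the condition on modules in (1) outside the cases (2) and (3).\medskip

Here is an outline of the argument. A group $\Gamma$ in the genus of $A\wr G$ maps onto a dense subgroup $H$ of $\prof G$, with abelian kernel $N$. A priori $H$ could be much larger than $G$; already $\prof\Z$ has dense free abelian subgroups of every finite positive rank. For $\Z^n\wr\Z$, this difficulty is handled in \cite{NW} through the lower central series. We count derivations instead, and obtain $\prof H=\prof G$ for every virtually polycyclic $G$. We then describe $N$ in terms of projective modules and prove that $\Gamma\cong N\rtimes H$. The idea of detecting projectivity in the completion and then applying the Quillen--Suslin theorem is due to Wykowski \cite{Wy1}, who works over commutative domains. Finally we count the resulting modules up to automorphisms of the base group. Here we build on Bass and Murthy \cite{BM} in the abelian case, and on Artamonov \cite{Ar} and Stafford \cite{St} in the nonabelian case.

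\section{\texorpdfstring{The groups $A\wr G$}{The groups A wr G}}

From now on $A$ is a nonzero finitely generated abelian group, and modules are left modules unless stated otherwise. We write $A[H]=\Z H\otimes_\Z A$, so that $A\wr H=A[H]\rtimes H$. A module $P$ over a ring $\Lambda$ is \textbf{stably free of rank $n$} if $P\oplus\Lambda^m\cong\Lambda^{m+n}$ for some $m$. We use the following known results.

\begin{fact}\label{fact:poly}
Let $H$ be a virtually polycyclic group of Hirsch length $h$.
\begin{enumerate}
\item The ring $\Z H$ is Noetherian, and its finitely generated modules are residually finite \cite{Ja,Ro}.
\item Every group in the genus of $H$ is virtually polycyclic \cite{SW}.
\item Let $H$ be torsion-free, and let $k$ be $\Z$ or $\FF_p$. Then $kH$ has finite global dimension (see \cite[Chapter VIII]{Br}), its finitely generated projective modules are stably free \cite{Mo}, and its stably free modules of rank at least $h+2$ are free \cite[\S\S6.6, 6.7, 11.3]{MR}.
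\end{enumerate}
\end{fact}

For the rest of this section $H$ is virtually polycyclic. The completion of a finitely generated $\Z H$-module $X$ is $\prof X=\varprojlim X/JX$, where $J$ runs over the two-sided ideals of finite index. Completion is an exact functor on finitely generated modules. Indeed, let $X'\le X\le Y$ with $X/X'$ finite. Since $Y/X'$ is residually finite, it has a submodule of finite index meeting $X/X'$ trivially. So $Y$ induces the full profinite topology on $X$.

We say that a finitely generated $\Z H$-module $N$ has \textbf{type $A$} if $\prof N\cong\prof{A[H]}$ as topological modules. For this it suffices that $N/JN\cong A[H]/JA[H]$ for every $J$, because these isomorphisms form an inverse system of nonempty finite sets.

\begin{prop}\label{prop:easy}
Let $G$ be virtually polycyclic, let $H$ be in the genus of $G$, and let $N$ be a $\Z H$-module of type $A$. Then $N\rtimes H$ is in the genus of $A\wr G$.
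\end{prop}

\begin{proof}
The group $N\rtimes H$ is finitely generated and residually finite, with completion $\prof N\rtimes\prof H\cong\prof{A[H]}\rtimes\prof H$. Now $\prof{A[H]}=\varprojlim(A/mA)[\prof H/U]$, the limit being over $m\ge1$ and the open normal subgroups $U$ of $\prof H$. Hence the completion depends only on $A$ and $\prof H$.
\end{proof}

A \textbf{twist} of an $H$-module is obtained by composing the action with an automorphism of $H$.

\begin{lem}\label{lem:char}
Suppose that $A$ is infinite or that $H$ is torsion-free, and let $N,N'$ be $\Z H$-modules of type $A$. Then $N$ contains every abelian normal subgroup of $N\rtimes H$. Consequently, $N\rtimes H\cong N'\rtimes H$ if and only if $N'$ is isomorphic to a twist of $N$.
\end{lem}

\begin{proof}
An abelian normal subgroup containing $(x,g)$ contains $(g-1)N$. Hence $(g-1)^2$ annihilates $N$, and therefore also $\prof N$ and $A[H]$. If $g^2\ne1$ this gives $A=0$, and if $g$ has order $2$ it gives $2A=0$. So $g=1$. It follows that an isomorphism $N\rtimes H\to N'\rtimes H$ carries $N$ onto $N'$, compatibly with the induced automorphism of $H$. The converse is clear.
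\end{proof}

\section{Proof of the main theorem}

In the first three steps, $G$ is any virtually polycyclic group and $\Gamma$ is a group in the genus of $A\wr G$. We identify $\prof\Gamma$ with $K\rtimes\prof G$, where $K=\prof{A[G]}$. Let $\pi\colon\prof\Gamma\to\prof G$ be the projection, and put
\[
H=\pi(\Gamma),\qquad N=\Gamma\cap K.
\]

\subsection{Recovering the base group}

Let $k$ be a field and $L$ an amenable group such that $kL$ is a domain. Then $kL$ is a left and right Ore domain. If $\mathcal D$ is its division ring of fractions, the rank of a $kL$-module $D$ is $\rk D=\dim_{\mathcal D}(\mathcal D\otimes_{kL} D)$. We need one inequality from the approximation theorem of Linnell, L\"uck and Schick \cite{LLS}, and include a short proof.

\begin{lem}\label{lem:approx}
Let $L_1\ge L_2\ge\cdots$ be normal subgroups of finite index in $L$ with trivial intersection, and let $Q_i=L/L_i$. For every finitely generated $kL$-module $D$,
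\[
\limsup_{i\to\infty}\frac{\dim_k\Hom_{kL}(D,kQ_i)}{|Q_i|}\le\rk D.
\]
\end{lem}

\begin{proof}
The module $D$ has a free submodule of rank $\rk D$ with torsion quotient. This quotient is an image of a finite direct sum of modules $kL/kLf$ with $f\ne0$. By left exactness of $\Hom$, we may assume that $D=kL/kLf$. For $Q=Q_i$ the module $kQ$ is self-dual, so the numerator equals the dimension of $C=kQ/kQf$.

Let $\varepsilon>0$. Choose a finite nonempty set $F\sub L$ such that $X=F\cdot\supp f$ has at most $(1+\varepsilon)|F|$ elements. For large $i$, the set $X$ embeds in $Q$. The elements $gf$ with $g\in F$ are linearly independent and supported on $X$. So the image of $X$ in $C$ spans a space of dimension at most $|X|-|F|\le\varepsilon|X|$, and the same holds for each translate $gX$. Choose $Y\sub Q$ mapping bijectively to a basis of $C$. Then $|Y\cap gX|\le\varepsilon|X|$ for all $g\in Q$. Summing over $g$ gives $|Y||X|\le\varepsilon|X||Q|$, that is, $\dim_kC\le\varepsilon|Q|$.
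\end{proof}

\begin{prop}\label{prop:base}
The inclusion $H\le\prof G$ induces an isomorphism $\prof H\to\prof G$.
\end{prop}

\begin{proof}
We may assume that $G$ is infinite. The maps $\prof\Gamma\to\prof H\to\prof G$ are onto and their composition is $\pi$. So it suffices to show that $K$ has trivial image in $\prof H$.

Choose a prime $p$ with $A/pA\ne0$ and put $k=\FF_p$. Let $G_0$ be a normal poly-$\Z$ subgroup of finite index in $G$. Put $H_0=H\cap\prof{G_0}$ and $\Gamma_0=\Gamma\cap\pi^{-1}(\prof{G_0})$, so that $\prof{\Gamma_0}=K\rtimes\prof{G_0}$. The group $\prof{G_0}$ has a finite subnormal series with factors $\prof\Z$, so $H_0$ has one with torsion-free abelian factors. Hence $H_0$ is amenable and $kH_0$ is a domain. Let $\mathcal D$ be its division ring of fractions.

Let $I(\Gamma_0)$ be the augmentation ideal of $k\Gamma_0$, and put $D=kH_0\otimes_{k\Gamma_0}I(\Gamma_0)$. This module is finitely generated because $\Gamma_0$ is. For every $kH_0$-module $V$, the space $\Hom_{kH_0}(D,V)$ is the space of derivations $\Gamma_0\to V$.

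Let $Q$ be a finite continuous quotient of $\prof{G_0}$; it is also a quotient of the dense subgroup $H_0$. There is a continuous $\prof{G_0}$-equivariant surjection $K\to kQ$. Composing it with right multiplications gives a $|Q|$-dimensional space of equivariant homomorphisms $\theta\colon K\to kQ$. Each of them defines a derivation $(\kappa,g)\mapsto\theta(\kappa)$ of $K\rtimes\prof{G_0}$. The inner derivations vanish on $K$ and form a space of dimension $|Q|-1$. Restricting to the dense subgroup $\Gamma_0$, we get
\[
\dim_k\Hom_{kH_0}(D,kQ)\ge2|Q|-1 .
\]
By Lemma~\ref{lem:approx}, $\rk D\ge2$.

Thus the derivations $\Gamma_0\to\mathcal D$ form a right $\mathcal D$-space of dimension at least $2$. Those vanishing on $N$ are the derivations of $H_0$. They form a space of dimension $1$, since the augmentation ideal of $kH_0$ has rank $1$. Choose a derivation which does not vanish on $N$, and clear denominators on a finite generating set of $\Gamma_0$. We obtain a derivation $\delta\colon\Gamma_0\to kH_0$ and an element $x\in N$ with $f=\delta(x)\ne0$. Let $S=\supp f$.

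Now take $\kappa\in K$, and let $\eta$ be its image in $\prof{H_0}$. Let $F$ be any finite quotient of $H_0$ in which $S$ embeds, and denote images in $F$ and $kF$ by bars. The map $\gamma\mapsto(\delta(\gamma),\pi(\gamma))$ induces a homomorphism $\Gamma_0\to kF\rtimes F$, which extends to $\prof{\Gamma_0}$ and sends $x$ to $(\bar f,1)$. Since $\kappa$ commutes with $x$, we have $\bar\eta\bar f=\bar f$. Hence $\bar\eta$ lies in the image of the finite set $SS^{-1}$. As this holds for all such $F$, we get $\eta\in SS^{-1}\sub H_0$. But the map $\prof{H_0}\to\prof{G_0}$ is injective on $H_0$ and sends $\eta$ to $\pi(\kappa)=1$. Therefore $\eta=1$.
\end{proof}

\begin{cor}\label{cor:type}
The group $H$ is virtually polycyclic and lies in the genus of $G$, and $N$ is a $\Z H$-module of type $A$. For every submodule $N'\le N$ of finite index, the extension $\Gamma/N'\to H$ splits.
\end{cor}

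\begin{proof}
The group $H$ is finitely generated and residually finite, so the first claim follows from Proposition~\ref{prop:base} and Fact~\ref{fact:poly}(2). In particular $H$ is finitely presented, and so $N$ is a finitely generated module. The closure of $N$ in $\prof\Gamma$ is the kernel of $\prof\Gamma\to\prof H$, which is $K$. Each group $\Gamma/N'$ is virtually polycyclic, hence residually finite. So $\Gamma$ induces on $N$ its profinite topology as a module, and
\[
\prof N\cong K=\varprojlim(A/mA)[\prof G/U]\cong\prof{A[H]}.
\]
Finally, $\Gamma/N'$ is the preimage of $H$ in the split extension $(K/\overline{N'})\rtimes\prof G$.
\end{proof}

\subsection{\texorpdfstring{Modules of type $A$}{Modules of type A}}

In this step $L$ is a virtually polycyclic group which is abelian or torsion-free. Let $k$ be $\Z$ or $\FF_p$. A finitely generated projective $kL$-module is said to have \textbf{rank $n$} if it has constant rank $n$ (for abelian $L$), or is stably free of rank $n$ (for torsion-free $L$).

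\begin{lem}\label{lem:proj}
Let $\Lambda=kL$, and let $X$ be a finitely generated $\Lambda$-module with $\prof X\cong\prof\Lambda^n$. Then $X$ is projective of rank $n$.
\end{lem}

\begin{proof}
Take a resolution $F_*$ of $X$ by finitely generated free modules. Its completion is a free resolution of the free $\prof\Lambda$-module $\prof X$. For a finite module $S$ we have $\Hom_\Lambda(F_*,S)=\Hom_{\prof\Lambda}(\prof{F_*},S)$, and hence $\Ext^i_\Lambda(X,S)=0$ for all $i\ge1$.

If $L$ is abelian, all residue fields of $\Lambda$ at maximal ideals are finite. So $X$ is free at every maximal ideal, and is projective. If $L$ is torsion-free, $X$ has finite projective dimension $m$. Then $\Ext^m_\Lambda(X,-)\cong E\otimes_\Lambda-$, where $E=\Ext^m_\Lambda(X,\Lambda)$ is a finitely generated right module. Suppose that $m\ge1$. Then $E\neq0$, and by residual finiteness $E\ne EJ$ for some ideal $J$ of finite index. This says that $\Ext^m_\Lambda(X,\Lambda/J)\ne0$, a contradiction. So $X$ is projective, and it is stably free by Fact~\ref{fact:poly}(3).

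In both cases the rank is $n$, since $X/JX\cong(\Lambda/J)^n$ for every ideal $J$ of finite index.
\end{proof}

For an abelian group $X$, write ${}_mX$ for the kernel of multiplication by $m$. Let $U_0(X)$ be the quotient of $X$ by its torsion subgroup. For a power $q>1$ of a prime $p$, let
\[
U_q(X)={}_qX\big/\big({}_{q/p}X+p\cdot{}_{pq}X\big)
\]
be the usual Ulm factor. These functors are additive. We have $U_q(\Z/q\Z)=k_q$, and $U_q(\Z/q'\Z)=0$ for the other indices $q'$. If $X$ is a $\Z L$-module then $U_q(X)$ is a $k_qL$-module, and $U_q$ commutes with twisting.

\begin{prop}\label{prop:modules}
The assignment $M\mapsto(U_q(M))_q$ is a bijection, up to isomorphism, between $\Z L$-modules of type $A$ and families $(X_q)_q$ in which $X_q$ is a projective $k_qL$-module of rank $n_q$. The module corresponding to $(X_q)_q$ is $\bigoplus_qP_q$, where $P_q$ is the projective $(\Z/q\Z)L$-module with $k_q\otimes P_q\cong X_q$.
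\end{prop}

\begin{proof}
Finitely generated projective modules lift uniquely, up to isomorphism, modulo a nilpotent ideal. So $P_q$ is well defined. It is a free $\Z/q\Z$-module, and hence $U_q(\bigoplus_{q'}P_{q'})\cong X_q$. Over every finite quotient ring of $k_qL$, the module $X_q$ becomes free of rank $n_q$. For abelian $L$ this holds because the ring is a product of local rings, and for torsion-free $L$ it holds by the Krull--Schmidt theorem. By uniqueness of lifts, the same is true of $P_q$ over the finite quotients of $(\Z/q\Z)L$. Thus $\bigoplus_qP_q$ has type $A$.

Conversely, let $M$ have type $A$. As $M$ is Noetherian, some integer $m\geq1$ annihilates the torsion subgroups of both $M$ and $A$. So each $U_q(M)$ is obtained from multiplication maps by taking kernels, images, sums and quotients, and $U_q(A[L])$ is obtained in the same way. Exactness of completion gives $\prof{U_q(M)}\cong(\prof{k_qL})^{n_q}$. By Lemma~\ref{lem:proj}, $X_q=U_q(M)$ is projective of rank $n_q$. It remains to prove that $M\cong\bigoplus_qP_q$.

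Since $X_0$ is projective, $M$ is the direct sum of $P_0=X_0$ and the $p$-primary components $M_p$ of its torsion subgroup. Fix $p$. For $q=p^i$, lift the map $P_q\to U_q(M)$ to a homomorphism $P_q\to{}_qM$. The sum of these maps is a homomorphism
\[
\theta\colon\bigoplus_{i=1}^eP_{p^i}\to M_p,\qquad\text{where }p^eM_p=0,
\]
which induces an isomorphism on every $U_{p^i}$.

We check that $\theta$ is bijective, ignoring the action of $L$. By Pr\"ufer's theorem, $M_p=\bigoplus_{i\le e}Y_i$ with $Y_i$ free over $\Z/p^i\Z$. The diagonal blocks $\theta_{ii}\colon P_{p^i}\to Y_i$ are isomorphisms modulo $p$, hence isomorphisms. Use $\theta_{ee}$ to clear the last row and column of the block matrix of $\theta$. This does not change the other diagonal blocks modulo $p$, because every homomorphism $P_{p^i}\to Y_e$ with $i<e$ has image in $pY_e$. By induction on $e$, the map $\theta$ is bijective.
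\end{proof}

\subsection{Splitting the extension}

\begin{prop}\label{prop:split}
We have $\Gamma\cong N\rtimes H$.
\end{prop}

\begin{proof}
Suppose first that $H$ has Hirsch length $h\ge3$, and let $L$ be a normal poly-$\Z$ subgroup of finite index. As a $\Z L$-module, $N$ has type $A^{[H:L]}$. By Proposition~\ref{prop:modules}, it is a direct summand of a finite direct sum of modules $(\Z/q\Z)L$. Since $L$ is a Poincar\'e duality group of dimension $h$ (see \cite[VIII.10]{Br}), these induced modules have no cohomology in degrees below $h$. So $H^i(L,N)=0$ for $i\le2$, and the Lyndon--Hochschild--Serre spectral sequence gives $H^2(H,N)=0$.

If $h\le2$, then $H$ has an abelian normal subgroup $V$ of finite index. The ring of invariants $C=(\Z V)^H$ is central in $\Z H$. By Noether's theorem on invariants, $C$ is a finitely generated ring and $\Z H$ is a finitely generated $C$-module. Let $F_*$ be a resolution of $\Z$ by finitely generated free $\Z H$-modules. Then $E^*=\Hom_{\Z H}(F_*,N)$ is a complex of finitely generated $C$-modules. Let $z\in E^2$ represent the class of the extension $\Gamma$.

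For every ideal $J$ of finite index in $C$, the module $N/JN$ is finite, and $E^*/JE^*$ computes its cohomology. So Corollary~\ref{cor:type} gives $z\in dE^1+JE^2$. All powers of maximal ideals of $C$ have finite index. Krull's intersection theorem, applied to $E^2/dE^1$, now gives $z\in dE^1$.
\end{proof}

Together with Proposition~\ref{prop:easy} and Corollary~\ref{cor:type}, this proves the following.

\begin{cor}\label{cor:genus}
For every virtually polycyclic group $G$, the genus of $A\wr G$ consists exactly of the groups $N\rtimes H$, where $H$ is in the genus of $G$ and $N$ is a $\Z H$-module of type $A$.
\end{cor}

\subsection{\texorpdfstring{The Picard group of $\Z B$}{The Picard group of ZB}}

Let $B=T\times V$, where $T$ is finite abelian and $V\cong\Z^d$ with $d\ge1$. The group $\Pic(\Z B)$ was studied by Bass and Murthy \cite{BM}. We follow their method, keeping track of the action of $\Aut(B)$.

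Let $S$ be an order with $\Z T\sub S\sub\Q T$, and let $\cc\sub\Z T$ be an ideal of $S$ of finite index. For a finite commutative ring $F$ we have $\Pic(F[V])=0$, since modulo a nilpotent ideal $F[V]$ is a product of unique factorization domains. The Mayer--Vietoris sequence for units and Picard groups \cite[Chapter IX, \S5]{Ba} therefore gives an exact sequence
\begin{equation}\label{eq:MV}
0\to\mathcal K\to\Pic(\Z B)\to\Pic(S[V])\to0,
\end{equation}
where
\[
\mathcal K=\coker\Big(S[V]^\times\times(\Z T/\cc)[V]^\times\to(S/\cc)[V]^\times\Big).
\]
If $S$ and $\cc$ are invariant under $\Aut(T)$, then $S[V]$ and $\cc[V]$ are $\Aut(B)$-invariant subsets of $\Q B$, and \eqref{eq:MV} is $\Aut(B)$-equivariant. We also recall that if $F$ is a reduced commutative ring with no nontrivial idempotents, then $F[V]^\times=F^\times\times V$.

\begin{lem}\label{lem:prime}
If $T=1$ then $\Pic(\Z B)=0$. If $T$ has prime order $p$, then $\Pic(\Z B)$ is isomorphic to the class group of $\Q(\zeta_p)$.
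\end{lem}

\begin{proof}
For a Dedekind domain $O$ we have $\Pic(O[V])=\Pic(O)$, which gives the first claim. For the second, take $S=\Z\times\Z[\zeta_p]$ and $\cc=(p)\times(1-\zeta_p)$. Then $\Z T/\cc$ is the diagonal of $S/\cc=\FF_p\times\FF_p$. The cyclotomic units $1+\zeta_p+\dots+\zeta_p^{i-1}$, for $1\le i<p$, show that $\Z[\zeta_p][V]^\times\to\FF_p[V]^\times$ is onto. Hence $\mathcal K=0$, and the claim follows from \eqref{eq:MV}.
\end{proof}

\begin{lem}\label{lem:composite}
If $|T|$ is composite, then $\Aut(B)$ has infinitely many orbits on $\Pic(\Z B)$.
\end{lem}

\begin{proof}
\emph{Case 1: $p^2$ divides $|T|$ for some prime $p$.} Put $e=\frac1p\sum_{\tau\in T}\tau$ and $S=\Z T+\Z e$, and let $\cc$ be the kernel of the augmentation $\Z T\to\FF_p$. Then $\cc e\sub\cc$ and $e^2=\frac{|T|}{p^2}\sum_\tau\tau\in\cc$. So $S$ is an order, $\cc$ is an ideal of $S$, and $S/\cc=\FF_p[e]/(e^2)$.

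A unit of $(S/\cc)[V]$ is uniquely of the form $cv(1+ef)$ with $c\in\FF_p^\times$, $v\in V$ and $f\in\FF_p[V]$. Multiplying units adds the corresponding elements $f$. For units coming from $(\Z T/\cc)[V]$ we have $f=0$. For units coming from $S[V]$ the element $f$ is constant, because $S$ is reduced and the map to the local ring $S/\cc$ factors through an indecomposable factor of $S$. Hence the number of nonconstant terms of $f$ is a well-defined function on $\mathcal K$, and it is unbounded. An automorphism of $B$ fixes $e$ and acts on $f$ through an automorphism of $B/T\cong V$. So this function is constant on orbits.

\emph{Case 2: two distinct primes $p,\ell$ divide $|T|$.} Let $S$ be the maximal order and $\cc=|T|S$. Define a finite bipartite graph $Y$ as follows. Its vertices are the Dedekind factors of $S$ and the local factors of $\Z T/\cc$. Its edges are the local factors of $S/\cc$, each joining the two vertices that map to it.

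If $F$ is a domain or a finite local ring, reduction modulo the nilradical gives a retraction $F[V]^\times\to V$. For finite $F$ its kernel is a torsion group. These retractions induce a surjection, with torsion kernel, from $\mathcal K$ onto
\[
\coker\big(V^{\text{vertices}}\to V^{\text{edges}}\big)\cong H^1(Y;V).
\]
So $\mathcal K$ modulo torsion is the finitely generated free abelian group $H^1(Y;V)$.

We claim that $Y$ contains a cycle. Let $\chi,\psi$ be characters of $T$ of orders $p,\ell$. The characters $1,\chi,\chi\psi,\psi$ have different orders, so they define four different factors of $S$. If $\mathfrak p,\mathfrak l$ are primes of $\Z[\zeta_{p\ell}]$ over $p,\ell$, then
\[
1\equiv\chi\ (\mathrm{mod}\ \mathfrak p),\quad
\chi\equiv\chi\psi\ (\mathrm{mod}\ \mathfrak l),\quad
\chi\psi\equiv\psi\ (\mathrm{mod}\ \mathfrak p),\quad
\psi\equiv1\ (\mathrm{mod}\ \mathfrak l).
\]
Each congruence gives a local factor of $\Z T/\cc$ adjacent to the two factors of $S$ involved. These four local factors are distinguished by their residue characteristic and by whether $T$ maps trivially to the residue field. So they complete a cycle of length $8$.

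Thus $H^1(Y;V)\ne0$. Automorphisms preserve divisibility, so the positive multiples of a nonzero element of this free abelian group lie in distinct orbits. Hence $\Aut(B)$ has infinitely many orbits on $\mathcal K$.
\end{proof}

\subsection{\texorpdfstring{Conclusion of the proof of Theorem~\ref{thm:main}}{Conclusion of the proof of the main theorem}}

We quote four results.

\begin{fact}\label{fact:comm}
\begin{enumerate}
\item Finitely generated projective modules over a Laurent polynomial ring over a field are free \cite{Sw}.
\item Let $R$ be a commutative Noetherian ring and $d\ge0$. A finitely generated projective $R[\Z^d]$-module of constant rank greater than $\dim R$ has a free direct summand of rank one \cite{BLR}.
\item For a prime $p$, the field $\Q(\zeta_p)$ has class number one if and only if $p\le19$ \cite[Theorem 11.1]{Wa}.
\item For a finite abelian group $T$, the group $\Pic(\Z T)$ is finite. It is trivial if and only if $T\cong(\Z/2\Z)^2$, or $T$ is cyclic and $|T|\in\{1,\dots,11,13,14,17,19\}$ (Cassou-Nogu\`es \cite{CN}; see also \cite[\S50]{CR}).
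\end{enumerate}
\end{fact}

Let $B=T\times\Z^d$ with $T$ finite and $d\ge0$. Since $B$ is profinitely rigid, Corollary~\ref{cor:genus} shows that the genus of $A\wr B$ consists of the groups $N\rtimes B$ with $N$ of type $A$.

Modulo a nilpotent ideal, $\FF_pB$ is a finite product of Laurent polynomial rings over fields. By Fact~\ref{fact:comm}(1), its finitely generated projective modules of constant rank are free. So $U_q(N)$ is free for every $q\ne0$. If $A$ is finite, Proposition~\ref{prop:modules} gives $N\cong A[B]$, and $A\wr B$ is rigid.

Suppose that $A$ is infinite. By Proposition~\ref{prop:modules}, $N$ is determined by $U_0(N)$, which may be any projective $\Z B$-module of rank $n_0\ge1$. As $\dim\Z T=1$, Fact~\ref{fact:comm}(2) shows that $U_0(N)\cong P\oplus(\Z B)^{n_0-1}$ with $P$ invertible. Necessarily $P\cong\bigwedge^{n_0}U_0(N)$. Thus the modules of type $A$ correspond bijectively to the elements of $\Pic(\Z B)$, compatibly with twisting. By Lemma~\ref{lem:char}, the genus is in bijection with the set of $\Aut(B)$-orbits on $\Pic(\Z B)$.

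The trivial class is an orbit by itself, so $A\wr B$ is rigid if and only if $\Pic(\Z B)=0$. The remaining assertions follow from Fact~\ref{fact:comm}(4) when $d=0$, and from Lemmas~\ref{lem:prime} and~\ref{lem:composite} and Fact~\ref{fact:comm}(3) when $d\ge1$. \qed

\section{Nonabelian base groups}

In this section we prove Theorem~\ref{thm:poly}.

\subsection{The criterion for rigidity}

Suppose that the conditions in part (1) hold. By Corollary~\ref{cor:genus}, every group in the genus of $A\wr G$ has the form $N\rtimes G$ with $N$ of type $A$. By Proposition~\ref{prop:modules}, $N\cong A[G]$. So $A\wr G$ is rigid.

Conversely, suppose that $A\wr G$ is rigid. For $H$ in the genus of $G$, Proposition~\ref{prop:easy} gives an isomorphism $A\wr H\to A\wr G$. It maps $A[H]$ into $A[G]$ by Lemma~\ref{lem:char}, and onto $A[G]$ because $A[H]$ is its own centralizer. So $H\cong G$. By the same two results, every $\Z G$-module of type $A$ is isomorphic to a twist of $A[G]$, and hence to $A[G]$. Proposition~\ref{prop:modules} now shows that the stably free $k_qG$-modules of rank $n_q$ are free.

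This proves part (1). Part (2) follows by Fact~\ref{fact:poly}(3).

\subsection{Stably free ideals}

Non-free stably free ideals over group rings of nonabelian poly-$\Z$ groups go back to Artamonov \cite{Ar} and Stafford \cite{St}, and the construction below is a variant of theirs. For part (3) we will need infinitely many such modules up to twisting, in every prime characteristic.

Let $L=V\rtimes\sg t$, where $V$ is free abelian of finite rank, $t$ has infinite order, and $\sigma(v)=tvt^{-1}$ is a nontrivial automorphism of $V$. Choose a basis element $a$ of $V$ with $\sigma(a)\ne a$, and put
\[
r=a^3-a+1,\qquad s=\sigma^{-1}(r).
\]
Since $rt=ts$ and $rs=sr$, we have
\begin{equation}\label{eq:row}
sr+(t+r)(t-s)=t^2.
\end{equation}
So the map $(\Z L)^2\to\Z L$ given by $(f,g)\mapsto fr+g(t-s)$ is onto. Its kernel $P_L$ is stably free of rank one.

\begin{lem}\label{lem:nonfree}
For $k=\FF_p$, the module $k\otimes P_L$ is isomorphic to a non-principal left ideal of $kL$.
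\end{lem}

\begin{proof}
The surjection defining $P_L$ splits and $kL$ is a domain. So the first coordinate identifies $k\otimes P_L$ with $I=\{f\in kL: fr\in kL(t-s)\}$. Define the width of a nonzero element of $kL$ as the difference between its highest and lowest degrees in $t$. Width is additive on products. Hence neither $kL(t-s)$ nor $I$ contains a nonzero element of width $0$.

The ideal $I$ contains $f_1=rt-\sigma(r)s$ and $f_2=t^2-\sigma^2(r)s$. Indeed, using \eqref{eq:row} for the second equality,
\[
f_1r=r\sigma(r)(t-s),\qquad f_2r=\sigma^2(r)(t+r)(t-s).
\]
Suppose that $I=kLf$. Since $f_1\in I$, the element $f$ has width $1$. Since $f_2\in I$, its top coefficient is a unit of $kV$. So we may take $f=t-c$ with $c\in kV$. Then $fr-\sigma(r)(t-s)=\sigma(r)s-cr$ lies in $kV\cap kL(t-s)=0$. Thus $r$ divides $\sigma(r)\sigma^{-1}(r)$ in $kV$.

Write $V=\sg a\times V'$, and let $\zeta\in\bar k$ be a root of $x^3-x+1$; note that $\zeta\ne0,1$. Substituting $\zeta$ for $a$ gives a homomorphism $\chi$ from $kV$ to the domain $\bar k[V']$, with $\chi(r)=0$. Let $b$ be $\sigma(a)$ or $\sigma^{-1}(a)$. If $b\notin\sg a$, then $\chi(b)$ is a nonconstant monomial, so $\chi(b^3-b+1)\ne0$. Otherwise $b=a^{-1}$, and $\chi(b^3-b+1)=\zeta^{-3}(\zeta-\zeta^2)\ne0$. Hence $\chi(\sigma(r)\sigma^{-1}(r))\ne0$, a contradiction.
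\end{proof}

\subsection{Minimal elements}

Let $G$ be a poly-$\Z$ group and $k$ a field. Let $P$ be a nonzero $kG$-module which embeds in $kG$. Call a nonzero $x\in P$ \textbf{minimal} if, for every embedding $\iota\colon P\to kG$ and every $y\in P$,
\[
\supp\iota(y)\sub\supp\iota(x)\quad\Longrightarrow\quad y\in kx.
\]

\begin{lem}\label{lem:minimal}
The module $P$ has a minimal element.
\end{lem}

\begin{proof}
We use induction on the Hirsch length, the case $G=1$ being clear. Write $G=G_1\rtimes\sg u$, with $G_1$ poly-$\Z$ and $u$ of infinite order.

Let $\iota,\iota'$ be two embeddings, and let $0\ne x_0\in P$. By the Ore condition, $\iota(x_0)d=\iota'(x_0)d'$ for some nonzero $d,d'\in kG$. Since $P/kGx_0$ is a torsion module and $kG$ is a domain, $\iota(y)d=\iota'(y)d'$ for all $y\in P$. Therefore a change of embedding shifts the highest degree in $u$ of $\iota(y)$ by a constant independent of $y$. The same is true of the lowest degree.

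For one embedding $\iota$, choose a shortest interval of integers $[i,j]$ such that
\[
P'=\Big\{y\in P:\iota(y)\in\sum_{l=i}^jkG_1u^l\Big\}
\]
is nonzero. By the previous paragraph, the same $kG_1$-module $P'$ arises from a shortest interval for every other embedding. For each $\iota$, taking the coefficient of the top power $u^j$ is a $kG_1$-linear map $\iota_1\colon P'\to kG_1$. It is injective because the interval is shortest.

By induction, $P'$ has a minimal element $x$. If $y\in P$ and $\supp\iota(y)\sub\supp\iota(x)$, then $y\in P'$ and $\supp\iota_1(y)\sub\supp\iota_1(x)$. Hence $y\in kx$.
\end{proof}

We say that $P$ is \textbf{induced} from a subgroup $L\le G$ if $P\cong kG\otimes_{kL}I$ for some left ideal $I$ of $kL$.

\begin{prop}\label{prop:induced}
\begin{enumerate}
\item If $P\cong kG\otimes_{kL}I$ is free, then $I$ is principal.
\item Suppose that $P$ is projective and is induced from each subgroup in a family $(L_j)_j$. Suppose also that $[L_j,L_j]\le G_j$, where the $G_j$ are normal subgroups of $G$ with trivial intersection. Then $P$ is free.
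\end{enumerate}
\end{prop}

\begin{proof}
Fix a minimal element $x\in P$. An isomorphism $P\cong kG\otimes_{kL}I$ gives an embedding $\iota$ of $P$ onto the left ideal $kG\cdot I=\bigoplus_{gL}gI$. Each component of $\iota(x)$ in this sum lies in $\iota(P)$. By minimality, $\iota(x)\in gI$ for a single coset $gL$. Replacing $L$, $I$ and $\iota$ by $gLg^{-1}$, $gIg^{-1}$ and $\iota(\cdot)g^{-1}$, we may assume that $\iota(x)\in I$.

(1) If $P$ is free then $P\cong kG$. By minimality, $x$ corresponds to a monomial under this isomorphism, so it generates $P$. Then $I=kG\iota(x)\cap kL=kL\iota(x)$.

(2) Let $P^*=\Hom_{kG}(P,kG)$ and $J=\{\lambda(x):\lambda\in P^*\}$. Then $J$ is a right ideal of $kG$. It is isomorphic to $P^*$, because $P/kGx$ is torsion.

Suppose that $P$ is induced from $L$, normalized as above. Then $P^*=\Hom_{kL}(I,kG)$, and $J$ is the set of values of these maps at $\iota(x)$. The coordinate projection of $kG$ onto the span of a coset $Lg$ is left $kL$-linear, so it preserves $J$. Thus, after replacing each $L_j$ by a conjugate, $J$ is preserved by the projections onto all the cosets $L_jg$. The hypothesis $[L_j,L_j]\le G_j$ is unaffected.

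Let $E=\bigcap_jL_j$. On a given finite subset of $G$, the partition into cosets $Eg$ is the common refinement of the partitions given by finitely many $L_j$. So the projections onto the cosets $Eg$ also preserve $J$. With $J_0=J\cap kE$, this gives
\[
J=\bigoplus_{Eg}J_0g\cong J_0\otimes_{kE}kG.
\]
The ideal $J_0$ is a direct summand of $J$ as a right $kE$-module, so it is projective. Since $[E,E]\le\bigcap_jG_j=1$, the group $E$ is free abelian of finite rank. So $kE$ is a unique factorization domain, and $J_0$ is principal. Hence $P^*\cong J$ is free, and so is $P\cong P^{**}$.
\end{proof}

\subsection{\texorpdfstring{Conclusion of the proof of Theorem~\ref{thm:poly}}{Conclusion of the proof for nonabelian base groups}}

Let $G$ be a nonabelian poly-$\Z$ group, and suppose that $n_q=1$. Let $p$ be a prime dividing $q$ (any prime if $q=0$), and put $k=\FF_p$.

The smallest nonabelian term of a poly-$\Z$ series of $G$ has the form $V\rtimes\sg t$, where $V$ is free abelian and $t$ acts nontrivially. Let $V_j$ and $G_j$ be the subgroups generated by the $j!$-th powers in $V$ and in $G$, and put $L_j=V_j\rtimes\sg t$. Then $t$ acts nontrivially on $V_j$, and $[L_j,L_j]\le V_j\le G_j$. The subgroups $G_j$ are characteristic. Since $G$ is residually finite, any infinite subfamily of them has trivial intersection.

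Let $P_j=\Z G\otimes_{\Z L_j}P_{L_j}$, a stably free module of rank one. By Lemma~\ref{lem:nonfree} and Proposition~\ref{prop:induced}(1), the module $k\otimes P_j$ is not free. By Proposition~\ref{prop:modules}, there is a module $N_j$ of type $A$ with $U_q(N_j)\cong k_q\otimes P_j$. All the groups $N_j\rtimes G$ lie in the genus of $A\wr G$.

If the genus were finite, then for some $i$ there would be infinitely many $j$ with $N_j\rtimes G\cong N_i\rtimes G$. For each such $j$, Lemma~\ref{lem:char} shows that $N_i$ is isomorphic to a twist of $N_j$. Applying $k\otimes U_q(-)$, we see that $k\otimes P_i$ is isomorphic to a twist of $k\otimes P_j$. So $k\otimes P_i$ is induced from $\alpha_j(L_j)$ for some $\alpha_j\in\Aut(G)$. The derived subgroup of $\alpha_j(L_j)$ lies in $G_j$. By Proposition~\ref{prop:induced}(2), the module $k\otimes P_i$ is free, a contradiction. This proves part (3). \qed

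\end{document}
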